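\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,enumitem}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title{The inducibility of complete multipartite graphs:\\ when is the Tur\'an graph extremal?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $I(F,n)$ for the largest number of induced copies of $F$ that a graph on $n$ vertices can contain. Liu, Ma and Zhu proved that, for large $n$, this number is attained by a Tur\'an graph whenever $F$ is an almost balanced complete multipartite graph. They asked which complete multipartite graphs have a balanced optimal construction.

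We show that, in a wide range, the answer is an inequality in one variable. Let $F=K_{a_1,\dots,a_r}$ have $\ell\ge 3r\ln(r+1)$ vertices, where $r\le 3$ or $r$ exceeds an absolute constant. Then Tur\'an graphs are asymptotically extremal for $I(F,n)$ if and only if
\[
\frac{t^{a_1}+\dots+t^{a_r}}{r}\le\Bigl(1+\frac{t-1}{r}\Bigr)^{\ell}\qquad\text{for all } t>0 .
\]
We also decide when the optimal part ratios are unique, and we obtain perfect stability and an exact result under a strict form of the inequality. In $K_{r+1}$-free graphs the criterion holds with no assumption on $\ell$. Finally, for every Tur\'an graph $F$ we determine $I(F,n)$ and its $K_{k+1}$-free analogue for all $n$.
\end{abstract}

\section{Introduction}
How many induced copies of a given graph $F$ can an $n$-vertex graph contain? Let $I(F,G)$ count the vertex sets of $G$ that induce a copy of $F$, and let $I(F,n)$ be the maximum of $I(F,G)$ over $n$-vertex graphs $G$. The \emph{inducibility} of $F$, introduced by Pippenger--Golumbic~\cite{PG}, is
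\[
i(F)\coloneqq\lim_{n\to\infty}I(F,n)\big/\tbinom{n}{v(F)} .
\]
We write $I_{k+1}(F,n)$ and $i_{k+1}(F)$ when $G$ is required to be $K_{k+1}$-free.

Throughout, $F=K_{a_1,\dots,a_r}$ is complete $r$-partite with $r\ge2$, $a_1\ge\dots\ge a_r\ge1$ and $\ell\coloneqq a_1+\dots+a_r$. We denote the $m$-partite Tur\'an graph on $n$ vertices by $T_m(n)$. Brown--Sidorenko~\cite{BS} proved that some extremal graph for $I(F,n)$ is complete multipartite, so the task is to find its part ratios. Let $\OPT(F)$ be the set of asymptotically optimal sequences of part ratios (see Section~\ref{sec:prelim}), and let $\bm m\coloneqq(1/m,\dots,1/m,0,\dots)$ be the sequence given by $T_m(n)$.

Tur\'an graphs were shown to be extremal, exactly or asymptotically, for various $F$ by Pippenger--Golumbic~\cite{PG}, Brown--Sidorenko~\cite{BS}, Bollob\'as--Egawa--Harris--Jin~\cite{BEHJ}, Liu--Mubayi--Reiher~\cite{LMR} and Yuster~\cite{Yus}. Recently Liu--Ma--Zhu~\cite{LMZ} settled a conjecture from~\cite{BEHJ} by the following theorem. Let $m_{r,\ell}$ be the integer $k\ge r$ that maximizes $k(k-1)\cdots(k-r+1)/k^\ell$. It equals $r$ exactly when $\ell>\ln(r+1)/\ln(1+1/r)$, a threshold of size $(1+o(1))r\ln r$.

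\begin{theorem}[{\cite[Theorem~1.1]{LMZ}}]\label{thm:LMZ}
Suppose that $\ell>r$ and that $F$ is \emph{almost balanced}, that is, $\binom{a_1-a_r}{2}<a_r$. Then for all large $n$ the only extremal graph for $I(F,n)$ is $T_{m_{r,\ell}}(n)$.
\end{theorem}

They also asked for the true extent of this phenomenon.

\begin{problem}[{\cite[Problem~6.1]{LMZ}}]\label{prob}
Given $\ell>r\ge3$, which complete $r$-partite graphs $F$ on $\ell$ vertices satisfy $\OPT(F)=\{\bm m_{r,\ell}\}$?
\end{problem}

According to~\cite{LMZ}, being almost balanced is not necessary, while the second-order condition $\binom\ell2\ge m_{r,\ell}\sum_i\binom{a_i}2$ is necessary but not sufficient. We solve Problem~\ref{prob} for $r=3$ and for every large $r$, apart from finitely many graphs for each $r$. We also remove the assumption that $n$ is large when $F$ is a Tur\'an graph.

\subsection{Inducibility beyond almost balanced graphs}
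Define
\[
\Delta_F(t)\coloneqq\frac{1}{(t-1)^2}\biggl(\Bigl(1+\frac{t-1}{r}\Bigr)^{\ell}-\frac1r\sum_{i=1}^r t^{a_i}\biggr).
\]
The bracket has a double root at $t=1$, so $\Delta_F$ is a polynomial. Its value $\Delta_F(1)=r^{-2}\bigl(\binom\ell2-r\sum_i\binom{a_i}2\bigr)$ encodes the second-order condition. Our main result says that the other values of $\Delta_F$ detect all remaining obstructions.

\begin{theorem}\label{thm:main}
There is an absolute constant $r_0$ such that the following hold whenever $r\in\{2,3\}$ or $r\ge r_0$, and $F$ is a complete $r$-partite graph on $\ell\ge3r\ln(r+1)$ vertices (so that $m_{r,\ell}=r$).
\begin{enumerate}[label=(\roman*)]
\item $\bm r\in\OPT(F)$ if and only if $\Delta_F(t)\ge0$ for all $t>0$.
\item $\OPT(F)=\{\bm r\}$ if and only if $\Delta_F(t)>0$ for all positive $t\ne1$.
\item If $\Delta_F(t)>0$ for all $t>0$, then the inducibility problem for $F$ is perfectly stable, and for all large $n$ the only extremal graph for $I(F,n)$ is $T_r(n)$.
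\end{enumerate}
\end{theorem}

Thus it suffices to compare the Tur\'an graph with the graphs in which a single part is resized. The bound on $\ell$ is optimal up to a factor of $3+o(1)$, because every Tur\'an graph $F$ has $\Delta_F\ge0$ on $(0,\infty)$, whereas $\bm r\notin\OPT(F)$ if $m_{r,\ell}>r$.

As an illustration, fix $r=3$ or $r\ge r_0$, and let $F=K_{b+d,b,\dots,b}$ with $b\to\infty$ and $d=(c+o(1))\sqrt b$. Theorem~\ref{thm:LMZ} applies if $c<\sqrt2$, and the second-order condition fails if $c>\sqrt r$. Theorem~\ref{thm:main} shows that the Tur\'an graph stops being extremal at
\begin{equation}\label{eq:example}
c=\sqrt{\frac{2(r-1)\ln(r-1)}{r-2}} ;
\end{equation}
see Section~\ref{sec:remarks}.

The case $r=2$ of Theorem~\ref{thm:main} is essentially known~\cite{BS,LPSS}, and a determination of $i(F)$ for all complete tripartite $F$ is announced in~\cite{LMZ}. The same optimization problem occurs in statistics as pattern maximum likelihood~\cite{OSVZ}, where Chan--Fernandes--Kashyap--Krishnapur~\cite{CFKK} found the threshold for the uniform distribution to be a \emph{local} maximum. If $(1+\frac{t-1}r)^\ell$ is replaced by the larger quantity $e^{\ell(t-1)/r}$, our inequality becomes Lindsay's condition~\cite{Lin} for a single Poisson law to maximize the likelihood among Poisson mixtures.

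\subsection{Inducibility in $K_{r+1}$-free graphs}
Let $\OPT_{r+1}(F)$ be the analogue of $\OPT(F)$ for $i_{r+1}(F)$. In this setting the part sizes of $F$ may be arbitrary.

\begin{theorem}\label{thm:free}
Suppose that $r\in\{2,3\}$ or $r\ge r_0$. Then statements (i) and (ii) of Theorem~\ref{thm:main}, with $\OPT_{r+1}(F)$ in place of $\OPT(F)$, hold for every complete $r$-partite graph $F$.
\end{theorem}

\subsection{Inducibility of Tur\'an graphs for every $n$}
For $F=T_r(\ell)$, the value of $I(F,n)$ was known for all $n$ when $r=2$~\cite{PG} and when $r$ divides $\ell$~\cite{LMZ}. The corresponding results on $I_{k+1}(F,n)$ in~\cite{LMZ,Yus} are asymptotic. The next theorem has no restriction on $r$.

\begin{theorem}\label{thm:alln}
Let $n\ge\ell\ge r\ge2$, $k\ge r$ and $F=T_r(\ell)$. Then
\[
I_{k+1}(F,n)=\max_{r\le s\le \min\{k,n\}}I(F,T_s(n)).
\]
In particular, $I(F,n)=\max_{r\le s\le n}I(F,T_s(n))$.
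\end{theorem}

Taking $n=\ell$ shows that Tur\'an graphs cannot be extremal for every $n$ unless $F$ is itself a Tur\'an graph.

\medskip
\textbf{Organization}: Section~\ref{sec:prelim} collects the results that we quote. Section~\ref{sec:asym}, the core of the paper, proves Theorem~\ref{thm:main}~(i),~(ii) and Theorem~\ref{thm:free}. Perfect stability is treated in Section~\ref{sec:stab} and the exact results in Section~\ref{sec:exact}. Section~\ref{sec:remarks} discusses examples and the cases that remain open.

\section{Preliminaries}\label{sec:prelim}
The following consequence of Zykov symmetrization is~\cite[Proposition~1]{BS}. Its $K_{k+1}$-free form was noted in~\cite{Yus}; see also~\cite[Lemma~2.4]{LMZ}.

\begin{lemma}\label{lem:sym}
For all $n$ and $k\ge r$, some complete multipartite graph with at most $k$ parts attains $I_{k+1}(F,n)$.
\end{lemma}

We use the limit space of Liu--Pikhurko--Sharifzadeh--Staden~\cite[Section~2]{LPSS}. Let $\overline{\mathcal P}$ consist of the sequences $x_1\ge x_2\ge\dots\ge0$ with sum at most $1$. For $\bm x\in\overline{\mathcal P}$, let $p_F(\bm x)$ be the limiting induced density of $F$ in complete multipartite graphs whose part ratios tend entrywise to $\bm x$. If $a_r\ge2$ or $\sum_ix_i=1$, then
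\begin{equation}\label{eq:pF}
p_F(\bm x)=\kappa_F\sum_{\iota}\prod_{j=1}^r x_{\iota(j)}^{a_j},
\end{equation}
where $\iota$ ranges over the injections from $[r]$ to the positive integers and $\kappa_F\coloneqq\ell!/|\mathrm{Aut}(F)|$. We have $i(F)=\max_{\overline{\mathcal P}}p_F$, and $\OPT(F)$ is the set of maximizers. By Lemma~\ref{lem:sym}, $i_{r+1}(F)$ is the maximum of $p_F$ over those $\bm x\in\overline{\mathcal P}$ with $x_1+\dots+x_r=1$, and $\OPT_{r+1}(F)$ is the corresponding set of maximizers.

The problem for $F$ is \emph{perfectly stable} if there is a constant $C$ such that every graph $G$ on $n\ge C$ vertices can be made complete multipartite by changing at most $C\binom n2(I(F,n)-I(F,G))/\binom n\ell$ adjacencies. We need the following case of~\cite[Theorem~1.1]{LPSS}; see also~\cite[Theorem~4.1]{LMZ}.

\begin{theorem}\label{thm:LPSS}
Suppose that $\OPT(F)=\{\bm r\}$, and that for some $\varepsilon>0$ and all large $n$ the following hold.
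\begin{enumerate}[label=(S\arabic*)]
\item Changing any one adjacency in $T_r(n)$ lowers the number of induced copies of $F$ by at least $\varepsilon n^{\ell-2}$.
\item If a new vertex is joined to exactly $q\ne r-1$ parts of $T_r(n)$, then it lies in at least $\varepsilon n^{\ell-1}$ fewer induced copies of $F$ than a new vertex joined to any $r-1$ parts.
\end{enumerate}
Then the inducibility problem for $F$ is perfectly stable.
\end{theorem}

Finally, let $\KL$ denote relative entropy, and let $U$ denote the uniform distribution on the relevant finite set. We use the entropy subadditivity inequality of Bristiel--Caputo. It is the case of blocks of size $r-1$ in their theorem on the mean field entropy constant for permutations.

\begin{theorem}[\cite{BC}]\label{thm:BC}
Let $\sigma$ be a random permutation of $[r]$ with law $\mu$, and let $\mu_i$ be the law of $\sigma(i)$. Then
\[
\sum_{i=1}^r\KL(\mu_i\,\|\,U)\le\frac{r\ln r}{\ln r!}\,\KL(\mu\,\|\,U).
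\]
\end{theorem}

\section{Asymptotic results and uniqueness of the maximizer}\label{sec:asym}
Put $\lambda\coloneqq\ell/r\ge1$. For $\bm x\in(0,\infty)^r$ and $t>0$, let
\[
\Phi(\bm x)\coloneqq\frac1{r!}\sum_{\sigma\in S_r}\prod_{i=1}^rx_i^{a_{\sigma(i)}},\qquad
R(\bm x)\coloneqq\frac{\Phi(\bm x)}{\bigl(\frac1r\sum_ix_i\bigr)^{\ell}},\qquad
M(t)\coloneqq\frac1r\sum_{i=1}^rt^{a_i},\qquad B(t)\coloneqq\Bigl(1+\frac{t-1}r\Bigr)^{\ell}.
\]
If $x_1+\dots+x_r=1$, then $p_F(\bm x)=p_F(\bm r)R(\bm x)$. The function $R$ attains its maximum, since it is invariant under scaling and $\Phi$ vanishes on the boundary of the orthant. Note that $R(t,1,\dots,1)=M(t)/B(t)$, and that $\Delta_F\ge0$ on $(0,\infty)$ gives
\begin{equation}\label{eq:H}
M(t)\le B(t)\le e^{\lambda(t-1)}\qquad\text{for all }t>0 .
\end{equation}
Most of this section is devoted to the following statement.

\begin{theorem}\label{thm:structure}
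There is a constant $r_0$ such that, if $r\in\{2,3\}$ or $r\ge r_0$ and \eqref{eq:H} holds, then every maximizer of $R$ has at least $r-1$ equal entries.
\end{theorem}

If $a_1-a_r\le1$, then $\Phi$ is $(x_1\cdots x_r)^{a_r}$ times an elementary symmetric mean. By the AM--GM and Maclaurin inequalities, all maximizers are then constant vectors. So we assume that $a_1-a_r\ge2$ in the proof.

The idea is to take a maximizer and move one entry to the mean of the others. A convexity argument settles the case in which the value of this entry is not repeated, for every $r$. Repeated values are handled by letting $r\to\infty$.

\subsection{Basic properties of a maximizer}
Assume~\eqref{eq:H}, and fix a maximizer $\bm x$ of $R$, scaled so that $\sum_ix_i=\ell$. Its entries are not assumed to be ordered. Choose $\sigma\in S_r$ with probability $\mu(\sigma)$ proportional to $\prod_ix_i^{a_{\sigma(i)}}$, and put $A_i\coloneqq a_{\sigma(i)}$. Comparing $\bm x$ with $(s_1x_1,\dots,s_rx_r)$ shows that, for all positive $s_1,\dots,s_r$,
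\begin{equation}\label{eq:opt}
\E\prod_is_i^{A_i}\le\Bigl(1+\frac1\ell\sum_ix_i(s_i-1)\Bigr)^{\ell}\le\exp\Bigl(\sum_ix_i(s_i-1)\Bigr).
\end{equation}
Equality holds at $s_1=\dots=s_r=1$, so $\E A_i=x_i$. In particular, $x_i\ge1$. For $i\ne k$, let
\[
h_{ik}(t)\coloneqq\frac{x_i}t+x_kt-x_i-x_k=(t-1)\Bigl(x_k-\frac{x_i}t\Bigr),\qquad Q_{ik}(t)\coloneqq\E\,t^{A_k-A_i}-1-h_{ik}(t).
\]
Let $C_w$ be the Chebyshev polynomial given by $C_w(\cosh\theta)=\cosh w\theta$. With $W\coloneqq A_i-A_k$, define
\begin{equation}\label{eq:phi}
\varphi_{ik}(h)\coloneqq\E\biggl[\Bigl(\frac{x_k}{x_i}\Bigr)^{W/2}C_{|W|}\Bigl(\frac{x_i+x_k+h}{2\sqrt{x_ix_k}}\Bigr)\biggr].
\end{equation}

\begin{lemma}\label{lem:pair}
We have $\E\,t^{A_k-A_i}=\varphi_{ik}(h_{ik}(t))$ for all $t>0$, and $\varphi_{ik}''>0$ on the range of $h_{ik}$. If $x_i\ne x_k$, then $\varphi_{ik}(0)=\varphi_{ik}'(0)=1$, and hence $Q_{ik}(t)\ge0$, with equality only if $h_{ik}(t)=0$.
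\end{lemma}
\begin{proof}
Exchanging $\sigma(i)$ and $\sigma(k)$ shows that $\PP(W=w)(x_k/x_i)^{w/2}$ is an even function of $w$. Write $t^{-W}=(x_k/x_i)^{W/2}\zeta^W$ with $\zeta\coloneqq t^{-1}\sqrt{x_i/x_k}$. In the expectation we may replace $\zeta^W$ by $\frac12(\zeta^W+\zeta^{-W})=C_{|W|}\bigl(\frac12(\zeta+\zeta^{-1})\bigr)$, which gives the first assertion.

On $[1,\infty)$ we have $C_w''\ge0$, strictly if $w\ge2$. Since $a_1-a_r\ge2$, we have $\PP(|W|\ge2)>0$, and the second assertion follows. Finally, differentiating the first assertion at $t=1$ gives $x_k-x_i=\varphi_{ik}'(0)(x_k-x_i)$.
\end{proof}

Let $\hat x_i\coloneqq(\ell-x_i)/(r-1)$ be the mean of the entries other than $x_i$, and put
\[
t_i\coloneqq\frac{x_i}{\hat x_i},\qquad \bar h_i(t)\coloneqq\frac1r\sum_{k\ne i}h_{ik}(t)=\frac{r-1}r(t-1)\Bigl(\hat x_i-\frac{x_i}t\Bigr).
\]
Thus $\bar h_i(t_i)=0$ and $h_{ik}(t_i)=(t_i-1)(x_k-\hat x_i)$.

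\begin{lemma}\label{lem:key}
For every $i\in[r]$ and $t>0$,
\begin{equation}\label{eq:key}
1+\bar h_i(t)+\frac1r\sum_{k\ne i}Q_{ik}(t)=M(t)\,\E\,t^{-A_i}\le\frac{M(t)}{B(t)}\,e^{\bar h_i(t)} .
\end{equation}
In particular,
\begin{equation}\label{eq:key0}
\sum_{k\ne i}Q_{ik}(t_i)\le0 .
\end{equation}
\end{lemma}
\begin{proof}
The sum $\sum_kt^{A_k}=rM(t)$ does not depend on $\sigma$. Multiplying it by $t^{-A_i}/r$ and taking expectations gives the equality. By~\eqref{eq:opt},
\[
B(t)\,\E\,t^{-A_i}\le\biggl(\Bigl(1+\frac{t-1}r\Bigr)\Bigl(1+\frac{x_i/t-x_i}{\ell}\Bigr)\biggr)^{\ell}=\Bigl(1+\frac{\bar h_i(t)}\ell\Bigr)^\ell\le e^{\bar h_i(t)} .
\]
For~\eqref{eq:key0}, take $t=t_i$ and use~\eqref{eq:H}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:structure} when some value is not repeated}\label{sec:single}
Suppose that $x_i\ne x_k$ for all $k\ne i$. By Lemma~\ref{lem:pair} and~\eqref{eq:key0}, we have $(t_i-1)(x_k-\hat x_i)=0$ for all $k\ne i$. If $t_i\ne1$, then these $r-1$ entries are equal, as required.

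It remains to exclude $t_i=1$. In that case $\bar h_i(t)=O((t-1)^2)$ as $t\to1$, so~\eqref{eq:key} gives $\sum_{k\ne i}Q_{ik}(t)\le O((t-1)^4)$. This is impossible, since Lemma~\ref{lem:pair} gives $Q_{ik}(t)\sim\frac12\varphi_{ik}''(0)(x_k-x_i)^2(t-1)^2$ with a positive coefficient.

A non-constant vector with at most three entries has a value that is not repeated. So Theorem~\ref{thm:structure} holds for $r\le3$.

\subsection{Proof of Theorem~\ref{thm:structure} when every value is repeated}
Suppose that the theorem fails for arbitrarily large $r$. By Subsection~\ref{sec:single}, there is a sequence of instances with $r\to\infty$ in which~\eqref{eq:H} holds, $\bm x$ is not constant, and every value occurs in $\bm x$ at least twice. Asymptotic notation refers to this sequence, and we pass to subsequences freely. Let $j_i\ge2$ be the multiplicity of the value $x_i$.

We may assume that $\lambda^{-1/2}\to\gamma\in[0,1]$. Then $\psi_\lambda(s)\coloneqq\lambda(e^{s/\sqrt\lambda}-1)-s\sqrt\lambda$ converges locally uniformly to the function $\psi$ with $\psi(0)=\psi'(0)=0$ and $\psi''(s)=e^{\gamma s}$. Let $X\coloneqq(a_J-\lambda)/\sqrt\lambda$ with $J$ uniform on $[r]$, and put
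\[
X_i\coloneqq\frac{A_i-\lambda}{\sqrt\lambda},\qquad u_i\coloneqq\sqrt\lambda\ln\frac{x_i}\lambda,\qquad y_i\coloneqq\E X_i=\frac{x_i-\lambda}{\sqrt\lambda}=\psi_\lambda'(u_i).
\]
Since $x_i\ge1$ and $\lambda\ge1$, a bound on either of $|u_i|$ and $|y_i|$ gives a bound on the other. By~\eqref{eq:H} and~\eqref{eq:opt},
\begin{equation}\label{eq:mgf}
\E e^{sX}\le e^{\psi_\lambda(s)}\qquad\text{and}\qquad \E e^{sX_i}\le\exp\Bigl(sy_i+\frac{x_i}\lambda\psi_\lambda(s)\Bigr)\qquad\text{for all }s\in\mathbb R .
\end{equation}
So each exponential moment of $X$ is bounded, and the same is true of $X_i$ when $u_i$ is bounded. Moreover,
\begin{equation}\label{eq:y}
\sum_iy_i=0\qquad\text{and}\qquad\sum_iy_i^2\le\sum_i\E X_i^2=r\,\E X^2\le r .
\end{equation}
We may assume that $X$ converges in distribution to a random variable $Z$ with law $\nu$. Put $\Lambda(s)\coloneqq\ln\E e^{sZ}$, and let $\nu_s$ be the law with density $e^{sz-\Lambda(s)}$ with respect to $\nu$. Then $\Lambda\le\psi$, $\E Z=0$ and $\E Z^2\le1$.

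\begin{fact}\label{fact:two}
If $\nu$ is supported on at most two points, then $\psi'-\Lambda'$ has at most three real zeros, counted with multiplicity.
\end{fact}
\begin{proof}
For one point, $\psi''-\Lambda''>0$. For two points $z_1,z_2$, the function $\Lambda''(s)$ is a positive multiple of $e^{(z_1+z_2)s-2\Lambda(s)}$. Hence $\ln(\Lambda''/\psi'')$ has negative second derivative, and $\psi''-\Lambda''$ has at most two zeros with multiplicity. Now apply Rolle's theorem.
\end{proof}

\begin{claim}\label{cl:most}
The empirical distribution of $u_1,\dots,u_r$ converges to the point mass at $0$.
\end{claim}
\begin{proof}
By~\eqref{eq:y}, these distributions are tight, and every limit $\rho$ satisfies $\int\psi'\,d\rho=0$. Put $S\coloneqq\sum_ix_i\ln(x_i/\lambda)$. Then $S\le\sum_ix_i(x_i/\lambda-1)=\sum_iy_i^2\le r$, and $\KL(\mu\,\|\,U)=S-\ln R(\bm x)\le S$. Let $\mu_i$ be the law of $\sigma(i)$, and let $\eta_i$ be the law on $[r]$ with $\eta_i(j)$ proportional to $(x_i/\lambda)^{a_j}$. We have
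\[
\KL(\mu_i\,\|\,U)=\KL(\mu_i\,\|\,\eta_i)+x_i\ln(x_i/\lambda)-\ln M(x_i/\lambda)
\]
and $x_i-\lambda-\ln M(x_i/\lambda)=\psi_\lambda(u_i)-\ln\E e^{u_iX}\ge0$. Summing over $i$ and applying Theorem~\ref{thm:BC}, we obtain
\[
\sum_i\KL(\mu_i\,\|\,\eta_i)+\sum_i\bigl(\psi_\lambda(u_i)-\ln\E e^{u_iX}\bigr)\le\Bigl(\frac{r\ln r}{\ln r!}-1\Bigr)S=o(r).
\]
The second sum shows that $\Lambda=\psi$ on the support of $\rho$. By the first sum and Pinsker's inequality, $\frac1r\sum_i\eta_i$ is within $o(1)$ of $\frac1r\sum_i\mu_i=U$ in total variation. In the limit, this gives $\nu=\int\nu_s\,d\rho(s)$, that is,
\[
\int e^{sz-\Lambda(s)}\,d\rho(s)=1\qquad\text{for $\nu$-almost every }z .
\]
Suppose that $\rho$ is not the point mass at $0$. Then the left side is strictly convex in $z$ where it is finite, so $\nu$ is supported on at most two points. Since $\int\psi'\,d\rho=0$, the support of $\rho$ contains a positive and a negative number. The nonnegative function $\psi-\Lambda$ vanishes at both of them and at $0$. Its derivative therefore has at least five zeros, contrary to Fact~\ref{fact:two}.
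\end{proof}

\begin{claim}\label{cl:indep}
Fix $p\ge1$. Let $i_1,\dots,i_p$ be distinct indices, which may depend on $r$, such that $u_{i_q}\to s_q\in\mathbb R$ for each $q$. Then $(X_{i_1},\dots,X_{i_p})$ converges in distribution to $\nu_{s_1}\otimes\dots\otimes\nu_{s_p}$.
\end{claim}
\begin{proof}
Write $i=i_1$ and $s=s_1$. Let $f$ be bounded and continuous, and let $Y$ be a bounded continuous function of $X_{i_2},\dots,X_{i_p}$. For $k\notin\{i_1,\dots,i_p\}$, exchanging $\sigma(i)$ and $\sigma(k)$ gives
\[
\E[f(X_i)Y]=\E\bigl[f(X_k)\,Y\,e^{(u_k-u_i)(X_i-X_k)}\bigr].
\]
By Claim~\ref{cl:most}, there are $r-o(r)$ such indices $k$ on which $u_k=o(1)$ uniformly. For these $k$, the right side is $\E[Ye^{-sX_i}f(X_k)e^{sX_k}]+o(1)$, by~\eqref{eq:mgf}. We now average over them. The sum of $f(X_k)e^{sX_k}$ over all $k\in[r]$ is the constant $r\,\E[f(X)e^{sX}]$. The omitted indices contribute $o(r)$ to this sum by the Cauchy--Schwarz inequality, since $\sum_ke^{2sX_k}=r\,\E e^{2sX}=O(r)$. Hence
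\[
\E[f(X_i)Y]=\E[Ye^{-sX_i}]\cdot\E[f(Z)e^{sZ}]+o(1).
\]
Comparison with the case $f=1$ yields $\E[f(X_i)Y]=\E Y\int f\,d\nu_s+o(1)$. The claim follows by induction on $p$.
\end{proof}

By~\eqref{eq:mgf}, the convergence in Claim~\ref{cl:indep} extends to continuous test functions of at most exponential growth.

\begin{claim}\label{cl:all}
We have $\max_i|u_i|\to0$.
\end{claim}
\begin{proof}
Suppose not. After relabelling, $x_1=x_2$ and $u_1$ has a nonzero limit, possibly infinite. Write
\[
t\coloneqq t_1,\qquad \hat x\coloneqq\hat x_1,\qquad h\coloneqq h_{12}(t)=(x_1-\hat x)^2/\hat x,\qquad K\coloneqq\E\,t^{A_2-A_1}.
\]
By~\eqref{eq:y}, we have $\hat x=\lambda+o(\sqrt\lambda)$, $x_1=o(\ell)$ and $h=(1+o(1))y_1^2$. In~\eqref{eq:key0}, the terms with $x_k\ne x_1$ are nonnegative, and the others all equal $K-1-h$. Therefore
\begin{equation}\label{eq:K}
K\le1+h .
\end{equation}

\textbf{Case 1}: $u_1\to s\in\mathbb R\setminus\{0\}$.

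Here $\sqrt\lambda\ln t\to s$ and $y_1\to y\coloneqq\psi'(s)\ne0$. Claim~\ref{cl:indep} gives $y=\Lambda'(s)$ and $K\to e^{\Lambda(2s)-2\Lambda(s)}=1+\mathrm{Var}(Y)$, where $Y\coloneqq e^{sZ-\Lambda(s)}$. So $\mathrm{Var}(Y)\le y^2$ by~\eqref{eq:K}. On the other hand,
\[
y^2=\mathrm{Cov}(Y,Z)^2\le\mathrm{Var}(Y)\,\E Z^2\le\mathrm{Var}(Y).
\]
Thus equality holds throughout. So $Y$ is almost surely an affine function of $Z$, which forces $\nu$ to have at most two points in its support. Also $\E Z^2=1$, so the nonnegative function $\psi-\Lambda$ vanishes to order at least four at $0$. Then $\psi'-\Lambda'$ has a triple zero at $0$ and a zero at $s$, contrary to Fact~\ref{fact:two}.

\textbf{Case 2}: $|u_1|\to\infty$.

Put $d\coloneqq(\sqrt{x_1}-\sqrt{\hat x})^2$. We have $h\to\infty$ and $h=d(1+\sqrt t)^2\le d(2+\sqrt d)^2$, so $d\to\infty$ and $h=O(d^2)$. With $\xi\coloneqq\sqrt{x_1/\lambda}$, Jensen's inequality and~\eqref{eq:H} give $j_1\xi^{x_1}\le\sum_k\E\,\xi^{A_k}\le re^{\lambda(\xi-1)}$. As $-\ln\xi\le1/\xi-1$, it follows that
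\[
j_1/r\le\exp\bigl(-(\sqrt{x_1}-\sqrt\lambda)^2\bigr)=e^{-(1+o(1))d}.
\]
Hence $j_1h/r\to0$. Since $K\ge1$ by Jensen's inequality, the left side of~\eqref{eq:key} at $t$ is at least $1-j_1h/r=1-o(1)$. Now $M(t)\le B(t)=(1+(\hat x-x_1)/\ell)^{-\ell}$, and $(\hat x-x_1)^2=d(\sqrt{x_1}+\sqrt{\hat x})^2=o(d\ell)$. Consequently,
\[
\ln\E\,t^{-A_1}\ge\hat x-x_1-o(d).
\]
Apply H\"older's inequality to $t^{-A_1}=(t^{A_2-A_1})^{1/3}(t^{-A_1-A_2/2})^{2/3}$, and then~\eqref{eq:opt}. This gives
\[
3\ln\E\,t^{-A_1}\le\ln K+2(\hat x-x_1)+2\bigl(\sqrt{x_1\hat x}-x_1\bigr).
\]
The last two estimates yield $\ln K\ge d-o(d)$. This contradicts~\eqref{eq:K}, as $h=O(d^2)$.
\end{proof}

It remains to exclude maximizers that are close to constant, which requires an expansion to fourth order. Relabel the entries so that $x_1=x_2=\max_ix_i$ and $x_3=x_4=\min_ix_i$, and put $g\coloneqq y_1-y_3$. Then $g>0$, $g\to0$, and $|y_i|\le g$ for all $i$. Define
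\[
\alpha\coloneqq\tfrac1{24}(\psi-\Lambda)^{(4)}(0),\qquad\omega\coloneqq\tfrac12-2\alpha,\qquad\delta_i\coloneqq1-\frac{\E(A_i-A_k)^2}{2x_i},
\]
where $k\ne i$ is any index with $x_k=x_i$. For such $k$, we have $\varphi_{ik}'(0)=1-\delta_i$ by~\eqref{eq:phi}, because $C_w'(1)=w^2$.

\begin{claim}\label{cl:expand}
We have $\alpha\le1/12$. Moreover, uniformly over $i\ne k$ and $t=e^{\tau/\sqrt\lambda}$ with $|\tau|\le2g$,
\begin{equation}\label{eq:Q}
Q_{ik}(t)=(\omega+o(1))\,h_{ik}(t)^2-\delta_i\,h_{ik}(t)\,\mathbf 1_{x_k=x_i}.
\end{equation}
\end{claim}
\begin{proof}
Each derivative of $C_w$ is a nonnegative combination of $C_0,\dots,C_w$. Hence $C_w^{(p)}(1)\le C_w^{(p)}(\cosh\theta)\le e^{w|\theta|}C_w^{(p)}(1)$. Also $C_w''(1)=w^2(w^2-1)/3$. If $h=o(1)$ lies in the range of $h_{ik}$, then the argument of $C_{|W|}$ in~\eqref{eq:phi} is $\cosh\theta$ with $\theta=o(\lambda^{-1/2})$. Let $Z'$ be an independent copy of $Z$. Since $W=\sqrt\lambda(X_i-X_k)$, Claims~\ref{cl:indep} and~\ref{cl:all} give
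\[
\varphi_{ik}'(h)\to\tfrac12\E(Z-Z')^2,\qquad\varphi_{ik}''(h)\to\tfrac1{12}\E\bigl[(Z-Z')^4-\gamma^2(Z-Z')^2\bigr].
\]
This holds for every choice of $i,k$ along the sequence, and therefore uniformly.

From $\varphi_{13}'(0)=1$ we get $\E Z^2=1$. The second derivative of $\psi-\Lambda\ge0$ thus vanishes at $0$, and hence so does the third. This means that $\E Z^3=\gamma$. Now $24\alpha=\gamma^2+3-\E Z^4$, and
\[
0\le\E(Z^2-\gamma Z-1)^2=\E Z^4-\gamma^2-1=2-24\alpha .
\]
The limit of $\varphi_{ik}''(h)$ is $(2\E Z^4+6-2\gamma^2)/12=2\omega$, so~\eqref{eq:Q} follows from Taylor's theorem.
\end{proof}

Put $V\coloneqq\sum_ky_k^2$ and $V_i\coloneqq\lambda^{-1}\sum_{k\ne i}(x_k-\hat x_i)^2=V-\frac r{r-1}y_i^2$.

\begin{claim}\label{cl:tight}
We have $\alpha=1/12$ and $\omega=1/3$. Furthermore, $\delta_i=\frac{V_i}{3(j_i-1)}+o(g^2)$ for $i\in\{1,3\}$.
\end{claim}
\begin{proof}
Let $i\in\{1,3\}$. Then $t_i\ne1$ and $\sqrt\lambda\ln t_i=(1+o(1))y_i$. We have $\sum_{k\ne i}h_{ik}(t_i)^2=(t_i-1)^2\lambda V_i$, and $h_{ik}(t_i)=(t_i-1)^2\hat x_i$ when $x_k=x_i$. So~\eqref{eq:key0} and~\eqref{eq:Q} give
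\begin{equation}\label{eq:lower}
\delta_i\ge(\omega+o(1))\frac{V_i}{j_i-1}\ge0 .
\end{equation}
Since $V\ge j_iy_i^2$ and $j_i\ge2$, we have $V_i/(j_i-1)\ge(1-o(1))V/j_i$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\frac{V_1}{j_1-1}+\frac{V_3}{j_3-1}\ge(1-o(1))\,(j_1y_1^2+j_3y_3^2)\Bigl(\frac1{j_1}+\frac1{j_3}\Bigr)\ge(1-o(1))\,g^2 .
\end{equation}

Next we compute $\delta_1+\delta_3$. For $\bm w=(w_1,w_2,w_3)$, put
\[
(v_1,v_2,v_3,v_4)\coloneqq(w_1+w_2+w_3,\ w_1-w_2-w_3,\ -w_1+w_2-w_3,\ -w_1-w_2+w_3)
\]
and $u_i'\coloneqq\frac12(u_1+u_3)+v_i$. Obtain $\bm x'$ from $\bm x$ by replacing $x_i$ with $\lambda e^{u_i'/\sqrt\lambda}$ for $i\le4$, and let $H(\bm w)\coloneqq\ln R(\bm x)-\ln R(\bm x')$. The function $H$ has a minimum at $(w,0,0)$, where $w\coloneqq\frac12(u_1-u_3)=(\frac12+o(1))g$. As $\sum_{i\le4}u_i'=\sum_{i\le4}u_i$, we have
\begin{equation}\label{eq:Hw}
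H(\bm w)=\ell\ln\Bigl(1+\frac1\ell\sum_{i\le4}\bigl(\psi_\lambda(u_i')-\psi_\lambda(u_i)\bigr)\Bigr)-\ln\E\exp\Bigl(\sum_{i\le4}(u_i'-u_i)X_i\Bigr).
\end{equation}
By Claim~\ref{cl:indep} and~\eqref{eq:mgf}, $H$ converges to $\sum_{i\le4}(\psi-\Lambda)(v_i)$ uniformly on a fixed complex neighbourhood of the origin. So all derivatives converge as well. The quartic part of the limit is
\[
\alpha\sum_{i\le4}v_i^4=4\alpha\sum_pw_p^4+24\alpha\sum_{p<q}w_p^2w_q^2 .
\]
Since $R$ is symmetric, $H$ is invariant under permuting $w_1,w_2,w_3$ and under changing the signs of two of them. With $c\coloneqq\partial_1^2H(\bm0)=\partial_2^2H(\bm0)$, Taylor's theorem therefore gives
\[
0=\partial_1H(w,0,0)=cw+(16\alpha+o(1))w^3,\qquad\partial_2^2H(w,0,0)=c+(48\alpha+o(1))w^2 .
\]
Hence $\partial_2^2H(w,0,0)=(8\alpha+o(1))g^2$. On the other hand, $X_1-X_2$ and $X_3-X_4$ are centred and uncorrelated by symmetry, so differentiating~\eqref{eq:Hw} directly gives
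\[
\partial_2^2H(w,0,0)=\frac{2(x_1+x_3)}\lambda-\E(X_1-X_2)^2-\E(X_3-X_4)^2=\frac2\lambda(x_1\delta_1+x_3\delta_3).
\]
We conclude that
\begin{equation}\label{eq:sum}
\delta_1+\delta_3=(4\alpha+o(1))g^2 .
\end{equation}

By~\eqref{eq:lower}, \eqref{eq:CS} and~\eqref{eq:sum}, we have $4\alpha\ge\omega=\frac12-2\alpha$. With Claim~\ref{cl:expand}, this forces $\alpha=1/12$ and $\omega=1/3$. The same three estimates now show that the two numbers $\delta_i-\frac{V_i}{3(j_i-1)}$ are at least $-o(g^2)$ and have sum at most $o(g^2)$. So both are $o(g^2)$.
\end{proof}

We can now reach a contradiction. Let $i\in\{1,3\}$ and $t=e^{\tau/\sqrt\lambda}$ with $|\tau|\le2g$. Uniformly in $k$ and $\tau$, we have $h_{ik}(t)=\tau(\tau+y_k-y_i)+o(g^2)$. Hence $\bar h_i(t)=\tau(\tau-y_i)+o(g^2)$, and by~\eqref{eq:Q} and Claim~\ref{cl:tight},
\[
\frac1r\sum_{k\ne i}Q_{ik}(t)=\frac{\tau^2}3\Bigl((\tau-y_i)^2+\frac{V_i}r\Bigr)-\frac{j_i-1}r\delta_i\tau^2+o(g^4)=\frac13\tau^2(\tau-y_i)^2+o(g^4).
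\]
Put $D(\tau)\coloneqq\ln(B(t)/M(t))$. Taking logarithms in~\eqref{eq:key}, we obtain
\begin{equation}\label{eq:D}
0\le D(\tau)\le\Bigl(\frac12-\frac13\Bigr)\tau^2(\tau-y_i)^2+o(g^4)\qquad\text{for }|\tau|\le2g\text{ and }i\in\{1,3\}.
\end{equation}
Near the origin, $D$ converges to $\psi-\Lambda$ together with all derivatives. So on $[-2,2]$, the function $g^{-4}D(gs)$ differs by $o(1)$ from a quartic polynomial in $s$ with leading coefficient $\alpha=1/12$. By~\eqref{eq:D}, these polynomials are bounded on $[-2,2]$. We may thus assume that they converge to a quartic $P$, and that $y_i/g\to b_i\in[-1,1]$.

Then $0\le P(s)\le\frac16s^2(s-b_i)^2$ on $[-2,2]$, so $s^2(s-b_i)^2$ divides $P$. This means that $P(s)=\frac1{12}s^2(s-b_i)^2$ for both $i=1$ and $i=3$, which is impossible because $b_1-b_3=1$. The proof of Theorem~\ref{thm:structure} is complete.\qed

\subsection{Proofs of Theorem~\ref{thm:main}~(i),~(ii) and Theorem~\ref{thm:free}}
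We still have to rule out constructions with more than $r$ parts. A statement of this kind, under the assumption $a_r>\log_2(r+1)$, appears in~\cite[Corollary~7]{OSVZ}.

\begin{lemma}\label{lem:support}
Let $r\ge2$ and $\ell\ge3r\ln(r+1)$. If~\eqref{eq:H} holds, then $\OPT(F)=\OPT_{r+1}(F)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:H},
\begin{equation}\label{eq:half}
\sum_j2^{-a_j}=rM(1/2)\le re^{-\lambda/2}\le r(r+1)^{-3/2}<1/2 .
\end{equation}
In particular $a_r\ge2$, so~\eqref{eq:pF} holds on all of $\overline{\mathcal P}$. Let $\bm x\in\OPT(F)$. By homogeneity, its entries sum to $1$; rescale them so that they sum to $\ell$.

Choose an injection $\iota$ with probability proportional to its term in~\eqref{eq:pF}. Set $A_i\coloneqq a_j$ if $\iota(j)=i$, and $A_i\coloneqq0$ if $i$ is not in the image of $\iota$. Let $\pi_i\coloneqq\PP(A_i>0)$, so that $\sum_i\pi_i=r$. As in~\eqref{eq:opt}, optimality gives $\E\,t^{A_i}\le e^{x_i(t-1)}$ for all $t>0$. Hence $x_i=\E A_i\ge2\pi_i$, and letting $t\to0$ gives $1-\pi_i\le e^{-x_i}\le e^{-2\pi_i}$.

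If $x_i>0$, then $\pi_i>0$, and the last inequality forces $\pi_i>3/4$. So the number $k$ of positive entries is finite. For each of them, Jensen's inequality gives
\[
1-\pi_i\le\exp\bigl(-\pi_i\,\E[A_i\mid A_i>0]\bigr)\le\E\bigl[2^{-A_i}\mid A_i>0\bigr],
\]
since $3/4>\ln2$. Multiplying by $\pi_i$ and summing, we get $\frac34(k-r)\le\sum_i\pi_i(1-\pi_i)\le\sum_j2^{-a_j}$. By~\eqref{eq:half}, $k=r$, and the lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}~(i),~(ii) and Theorem~\ref{thm:free}]
If $\Delta_F$ is negative somewhere on $(0,\infty)$, then $R(t,1,\dots,1)>1$ for some $t$. So $\bm r$ lies in neither $\OPT(F)$ nor $\OPT_{r+1}(F)$.

Otherwise~\eqref{eq:H} holds. By Theorem~\ref{thm:structure}, $\max R=\max_tM(t)/B(t)=1$. Up to scaling and order, the maximizers of $R$ are then exactly the vectors $(t,1,\dots,1)$ with $t=1$ or $\Delta_F(t)=0$. This proves Theorem~\ref{thm:free}, and Lemma~\ref{lem:support} transfers the conclusion to $\OPT(F)$.
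\end{proof}

\section{Perfect stability}\label{sec:stab}
\begin{proof}[\bf Proof of the first assertion of Theorem~\ref{thm:main}~(iii)]
We have $\OPT(F)=\{\bm r\}$ by part (ii), and $a_r\ge2$ by~\eqref{eq:half}. We check the conditions of Theorem~\ref{thm:LPSS}.

Every pair $\{x,y\}$ of vertices of $T_r(n)$ lies in $\Omega(n^{\ell-2})$ induced copies of $F$. For (S1), it is enough to show that it lies in none once its adjacency is changed. If $x$ and $y$ are in the same part, then they become adjacent and agree on all other vertices. This does not happen in $F$, since $a_r\ge2$. If they are in different parts, then they become nonadjacent, so they would lie in one part of the copy. The other $r-1$ parts of the copy would then lie in their common neighbourhood, which is $(r-2)$-partite. This is impossible.

For (S2), note that a new vertex joined to $r-1$ parts lies in $\Omega(n^{\ell-1})$ copies. A vertex joined to all $r$ parts lies in none, because $a_r\ge2$. A vertex joined to at most $r-2$ parts lies in none, because it is in no $K_r$.
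\end{proof}

\section{Exact results and uniqueness of the extremal construction}\label{sec:exact}
The last step of the next proof is the balancing argument of~\cite[Section~5]{LMZ}.

\begin{proof}[\bf Proof of the second assertion of Theorem~\ref{thm:main}~(iii)]
Let $G$ be extremal, with $n\to\infty$. By perfect stability, $G$ is complete multipartite. Since $\OPT(F)=\{\bm r\}$, its $r$ largest parts have $(1/r+o(1))n$ vertices each. Any other vertex would have $o(n)$ non-neighbours, and so would lie in $o(n^{\ell-1})$ copies of $F$, as $a_r\ge2$. Moving it to the largest part would increase the count. Hence $G=K_{n_1,\dots,n_r}$.

Now $I(F,G)$ is a symmetric polynomial $P(n_1,\dots,n_r)$ whose top homogeneous part is a positive multiple of $\Phi$. Regard $P$ and $\Phi$ as polynomials in $n_1+n_2$, $p\coloneqq n_1n_2$ and $n_3,\dots,n_r$. Expanding $\Phi(1+s,1-s,1,\dots,1)$ to second order in $s$ gives
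\[
\frac{\partial\Phi}{\partial p}(1,\dots,1)=\lambda-\frac1{r-1}\sum_i(a_i-\lambda)^2=\frac{2r}{r-1}\Delta_F(1)>0 .
\]
So $\partial P/\partial p>0$ whenever all variables are $(1/r+o(1))n$. If $n_1\ge n_2+2$, then $p$ increases along the segment from $(n_1,n_2)$ to $(n_1-1,n_2+1)$. So does $P$, which contradicts extremality. By symmetry, $G\cong T_r(n)$.
\end{proof}

For Theorem~\ref{thm:alln}, we compare balancing two parts with merging them, as is done in~\cite{LMZ} when $r$ divides $\ell$. Dividing by the product of the two part sizes makes all terms monotone in the same direction.

\begin{lemma}\label{lem:mono}
Let $x,y,a,b$ be positive integers with $x\le y-2$ and $|a-b|\le1$. When $(x,y)$ is replaced by $(x+1,y-1)$, the first of the two quantities
\[
\frac{\binom xa\binom yb+\binom xb\binom ya}{xy}\qquad\text{and}\qquad\frac{\binom{x+y}a-\binom xa-\binom ya}{xy}
\]
does not decrease, and the second does not increase.
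\end{lemma}
\begin{proof}
Put $N\coloneqq x+y$. For the first quantity we may assume that $b\ge a$. It equals $\binom{x-1}{a-1}\binom{y-1}{a-1}$ multiplied by $2/a^2$ if $b=a$, and by $\max\{N-2a,0\}/(a^2(a+1))$ if $b=a+1$. This product of binomial coefficients does not decrease. Indeed, either it is zero, or each factor $(x-i)(y-i)$ with $1\le i<a$ is positive and increases.

The second quantity vanishes if $a=1$. For $a\ge2$, the identity $\binom za=\frac za\binom{z-1}{a-1}$ shows that it equals $(q(x)+q(y))/a$, where
\[
q(z)\coloneqq\frac1z\biggl(\binom{N-1}{a-1}-\binom{N-1-z}{a-1}\biggr)=\frac1z\sum_{i=1}^z\beta_i,\qquad\beta_i\coloneqq\binom{N-1-i}{a-2}.
\]
The sequence $\beta_1,\dots,\beta_{N-1}$ is convex. So is its sequence of running averages, by the telescoping identity
\[
(z-1)z(z+1)\bigl(q(z+1)-2q(z)+q(z-1)\bigr)=\sum_{i=2}^zi(i-1)(\beta_{i+1}-2\beta_i+\beta_{i-1}).
\]
Thus $q(x+1)+q(y-1)\le q(x)+q(y)$.
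\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:alln}]
By Lemma~\ref{lem:sym}, some extremal graph $G$ for $I_{k+1}(F,n)$ is complete multipartite. Choose it with the fewest parts. It has at least $r$ parts, since $n\ge\ell$. Suppose that two of its parts have sizes $1\le x\le y-2$. With the other parts fixed, the number of induced copies of $F$ is
\[
f(x,y)=\sum_{a,b\ge0}c_{a,b}\binom xa\binom yb ,
\]
where $c_{a,b}=c_{b,a}\ge0$ counts the ways to complete a copy in the other parts. Since $F$ is a Tur\'an graph, $c_{a,b}=0$ whenever $a,b\ge1$ and $|a-b|\ge2$. We have
\[
f(x,y)-f(x+y,0)=\sum_{a,b\ge1}c_{a,b}\binom xa\binom yb-\sum_{a\ge1}c_{a,0}\biggl(\binom{x+y}a-\binom xa-\binom ya\biggr),
\]
and this is positive by the choice of $G$. By Lemma~\ref{lem:mono},
\[
f(x+1,y-1)-f(x+y,0)\ge\frac{(x+1)(y-1)}{xy}\bigl(f(x,y)-f(x+y,0)\bigr)>f(x,y)-f(x+y,0).
\]
This contradicts the extremality of $G$, so $G$ is a Tur\'an graph. The statement about $I(F,n)$ is the case $k=n$.
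\end{proof}

\section{Concluding remarks}\label{sec:remarks}
We first verify~\eqref{eq:example}. Put $L(u)\coloneqq\ln(1+\frac{e^u-1}r)-\frac ur$. For $F=K_{b+d,b,\dots,b}$, the number $\Delta_F(e^u)$ has the sign of $(\ell L(u)-L(du))/u^2$, taken as a limit at $u=0$. Outside any fixed neighbourhood of $0$, we have $L(du)=O(d)L(u)$, which is less than $\ell L(u)$. Near $0$, we have $L(u)\sim\frac{r-1}{2r^2}u^2$. The Kearns--Saul inequality (see~\cite{BK}) states that $\max_{s\ne0}L(s)/s^2=\frac{r-2}{4r\ln(r-1)}$. So the transition occurs when $rb\cdot\frac{r-1}{2r^2}\sim d^2\cdot\frac{r-2}{4r\ln(r-1)}$, which is~\eqref{eq:example}.

Two parts of Problem~\ref{prob} remain open. The first is the range $4\le r<r_0$. Our compactness argument gives no explicit value of $r_0$, but we expect that no restriction is needed.

\begin{conjecture}
Theorem~\ref{thm:structure}, and hence Theorems~\ref{thm:main} and~\ref{thm:free}, hold for every $r\ge2$.
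\end{conjecture}

By Subsection~\ref{sec:single}, it would suffice to exclude non-constant maximizers in which every value is repeated.

The second is the range $\ell<3r\ln(r+1)$, where constructions with more than $r$ parts can interfere even if $m_{r,\ell}=r$. For example, $F=K_{3,1,1}$ has $m_{3,5}=3$ and $243\Delta_F(t)=t^3+12t^2-18t+32>0$ for all $t>0$. So $\OPT_4(F)=\{\bm3\}$ by Theorem~\ref{thm:free}, whereas $\OPT(F)=\{(3/5,0,\dots)\}$ by~\cite{LPSS}.

\end{document}
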